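\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

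\begin{document}
\title{Arbitrary $K$-Groups for Algebras of Operators\\ on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We show that any two abelian groups $G_0$ and $G_1$ occur as
$K_0(\B(\X))$ and $K_1(\B(\X))$ for some uniformly convex Banach space
$\X$. The class of the identity operator can be any element of $G_0$,
and $\X$ can be taken separable when both groups are countable. We also
represent each unital Banach algebra as the quotient of some $\B(\X)$ by
an ideal with trivial $K$-groups, and each separable unital Banach
algebra as the quotient of some $\B(\Y)$ by the weakly compact operators.
\end{quote}

\section{Introduction and Notation}

Let $\B(\X)$ be the algebra of operators on a Banach space $\X$. Laustsen
\cite[Theorem 5.2]{la1} proved that every pair $(\inte^m,\inte^n)$ is of
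the form $(K_0(\B(\X)),K_1(\B(\X)))$, and he deduced from the work of
Gowers and Maurey \cite{gm} that $K_0(\B(\X))$ can have torsion.
Divisibility in this group was studied in \cite{la2}, Zs\'ak \cite{zs}
found a space for which it is $\mathbb{Q}$, and Kania, Koszmider and
Laustsen \cite{kkl} gave a criterion for it to be $\inte$. Many more
examples can be read off from Motakis's theorem \cite{mo} that $C(M)$ is
a Calkin algebra for each compact metric space $M$. These algebras, like
those of \cite{mp} and \cite{ls}, have characters, and a character on
$\B(\X)$ forces $[I]_0$ to generate an infinite cyclic direct summand of
$K_0(\B(\X))$. We know of no earlier result that covers all pairs of
countable groups.

Our main result, Theorem~\ref{main}, is that there is no restriction on
the triple
$$\big(K_0(\B(\X)),\ [I]_0,\ K_1(\B(\X))\big),$$
even for uniformly convex $\X$, and that separable spaces suffice for
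countable groups. Not every unital Banach algebra is a Calkin algebra
\cite{aa}, but for $K$-theory it is enough to represent an algebra as the
quotient of $\B(\X)$ by an ideal whose $K$-groups vanish. We describe
such ideals in \S2, construct the quotients in \S\S3--5, and find
suitable algebras in \S6. Sections 3--6 are independent of each other.

Scalars are complex, and operators are bounded and linear. Unital
algebras are non-zero, with identity $I$. We write $\G_\Z(\Y)$ for the
set of operators on $\Y$ that factor through $\Z$; it is an ideal when
$\Z\cong\Z^2$. A Banach algebra is \emph{Hilbertian} if it is linearly
homeomorphic to a Hilbert space. Our $K$-theoretic notation is that of
\cite{la1}. We use freely homotopy invariance, continuity under inductive
limits, Bott periodicity and the six-term exact sequence for Banach
algebras (cf.\ \cite{bl}).

In a space of $E$-valued families, $\pi_n$ is evaluation at $n$,
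$\iota_n$ is the embedding of $E$ in position $n$, and $\|\cdot\|_p$ is
the norm of $\ell_p(E)$. We put $T_{mn}:=\pi_mT\iota_n$ for an operator
$T$ on such a space. For sequences, $P_N$ replaces the coordinates after
the $N$th by zero.

The complex interpolation space $[\Y_0,H]_{1/2}$ contains $\Y_0\cap H$
densely, its norm is at most the geometric mean of the two given norms,
and the same bound holds for norms of operators
\cite[Chapter 4]{belo}. It is uniformly convex if $H$ is \cite{cr}. If
$H$ is a Hilbert space, then it satisfies
\begin{equation}\label{type}
\operatorname*{Average}_{\pm}\Big\|\sum_{j=1}^N\pm y_j\Big\|^2
\le N^{1/2}\sum_{j=1}^N\|y_j\|^2 .
\end{equation}
Indeed, this inequality holds with constant $N$ in $\Y_0$ and with
constant $1$ in $H$, and we may interpolate by
\cite[Theorem 5.1.2]{belo}. Finally, an $\ell_2$-sum of uniformly convex
spaces with a common modulus of convexity is uniformly convex \cite{day}.

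\section{Elementary Results}

We say that a pair $(\Y,\Z)$ of Banach spaces \emph{realizes} a unital
Banach algebra $\A$ if $\Z\cong\ell_2(\Z)$ and there is a continuous
surjective homomorphism $\psi:\B(\Y)\to\A$ with kernel $\G_\Z(\Y)$. For
$\A=\mathbb{C}$ and the group $K_0$, the next result is in
\cite[\S4]{kkl}.

\begin{prop}\label{kill}
Suppose that $(\Y,\Z)$ realizes $\A$, and let $\X:=\Y\oplus_2\Z$. Then
there is a continuous surjective homomorphism $\Psi:\B(\X)\to\A$ for
which $K_0(\Psi)$ and $K_1(\Psi)$ are isomorphisms.
\end{prop}
\begin{proof}
Define $\Psi(T)$ by applying $\psi$ to the corner of $T$ that acts on
$\Y$. The other three corners factor through $\Z$, so $\Psi$ is a
continuous surjective homomorphism with kernel $\J:=\G_\Z(\X)$. By the
six-term exact sequence, it suffices to show that both $K$-groups of $\J$
vanish.

This is true of its subalgebra $\B(\Z)$, by the Eilenberg swindle. In
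detail, $T\mapsto T\oplus T\oplus\cdots$ defines a continuous
endomorphism $\rho$ of $\B(\Z)$, and an isomorphism $\Z^2\to\Z$
conjugates $\id\oplus\rho$ to $\rho$. Hence
$\id+K_\mu(\rho)=K_\mu(\rho)$ for $\mu\in\{0,1\}$. It remains to show
that each class in $K_\mu(\J)$ comes from $\B(\Z)$.

Every element of $M_n(\J)$ is a product $RS$ with $S:\X^n\to\Z$ and
$R:\Z\to\X^n$. On $\X^n\oplus\Z$ put
$U_t:=\left(\begin{smallmatrix}I&tR\\0&I\end{smallmatrix}\right)$ and
$L_t:=\left(\begin{smallmatrix}I&0\\-tS&I\end{smallmatrix}\right)$.
The path
\begin{equation}\label{path}
t\longmapsto U_t^{-1}L_t\,\big(I\oplus(I+SR)\big)\,U_tL_t^{-1}
\qquad(0\le t\le1)
\end{equation}
runs from $I\oplus(I+SR)$ to $(I+RS)\oplus I$. Extended by the identity
on $\Y$, it lies in $I+M_{n+1}(\J)$, and it consists of invertible
elements if $I+RS$ is invertible. This settles $\mu=1$.

A class in $K_0(\J)$ has the form $[P]_0-[Q]_0$, where $Q$ is a scalar
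idempotent matrix and $P-Q=RS$ as above. Its image under the Bott
isomorphism is represented by the loop
$$\zeta\longmapsto(\zeta P+I-P)(\zeta Q+I-Q)^{-1}=I+RS_\zeta
\qquad(|\zeta|=1),$$
where $S_\zeta:=(\zeta-1)S(\zeta Q+I-Q)^{-1}$. Since $S_1=0$, formula
\eqref{path} with $S_\zeta$ in place of $S$ is a homotopy of based loops.
So this image is also represented by the loop $I+S_\zeta R$, which comes
from $\B(\Z)$. Naturality of the Bott isomorphism settles $\mu=0$.
\end{proof}

We shall recognize $\A$ by its invariant subspaces, a device familiar
from algebra (cf.\ \cite{br}). Renorm $\A$ so that $\|I\|=1$, let
$E:=\A\oplus\A$ with the maximum norm, and regard $\A$ as a subalgebra of
$\B(E)$ through left multiplication. Fix a dense subset $D$ of $\A$ that
contains $0$ and $I$ and is countable if $\A$ is separable. Let $\LL$
consist of the closed $\A$-invariant subspaces
$$\{0\},\qquad E,\qquad\{0\}\oplus\A,\qquad
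\{(a,ab)\mid a\in\A\}\quad(b\in D),$$
and let $\PP$ consist of the seminorms $\operatorname{dist}(\cdot,M)$
with $M\in\LL$. Thus $\PP$ contains the norm and the zero seminorm, and
each $p\in\PP$ satisfies $p(e)\le\|e\|$ and $p(ae)\le\|a\|p(e)$.

\begin{lemma}\label{lat}
If $U\in\B(E)$ leaves each member of $\LL$ invariant, then $U\in\A$.
\end{lemma}
\begin{proof}
Invariance of the two summands and of the diagonal gives $U=V\oplus V$.
The remaining graphs give $V(b)=V(I)b$ for $b\in D$, and hence for all
$b\in\A$.
\end{proof}

\section{Colourings and Non-Separable Spaces}\label{nonsep}

In this section $\A$ is any unital Banach algebra. We construct an
$E$-valued relative of the space of Shelah and Stepr\=ans \cite{ss}. The
use of interpolation to make such spaces uniformly convex is due to Wark
\cite{wa}, and our choice of $\Z$ follows \cite[\S4]{kkl}.

Fix a regular cardinal $\theta\ge|\B(E)|$, and put $\lambda:=\theta^+$
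and $\kappa:=\lambda^+$. A set is \emph{large} if it has cardinality
$\kappa$, and \emph{small} if it has cardinality at most $\lambda$. We
need the following theorem of ZFC, due to Shelah \cite[\S4]{sh}.
\begin{quote}
There is a function $c$ from the pairs $\alpha<\beta<\kappa$ to $\lambda$
such that, for each $\gamma<\lambda$, every large family of pairwise
disjoint, non-empty, finite subsets of $\kappa$ has members $s,t$ with
$\max s<\min t$ and $c=\gamma$ on $s\times t$.
\end{quote}
Let $\Lambda_\alpha$ be the discrete space of pairs $(p,s)$, where
$p\in\PP$ and $s$ is a finite subset of $[0,\alpha)$. A product of at
most $2^\lambda$ spaces of density at most $\lambda$ has density at most
$\lambda$ \cite[Theorem 2.3.15]{en}, so we can take a dense family
$(\varphi_\gamma)_{\gamma<\lambda}$ in
$\prod_{\alpha<\kappa}\Lambda_\alpha$. For $p\in\PP$, call a non-empty
finite set $F\subseteq\kappa$ \emph{$p$-admissible} if
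$$\varphi_{c(\alpha,\beta)}(\alpha)=\big(p,\,F\cap[0,\alpha)\big)
\qquad\text{for all }\alpha<\beta\text{ in }F.$$
Singletons are $p$-admissible for every $p$.

\begin{lemma}\label{adm}
Let $p,q\in\PP$.
\begin{enumerate}
\item[\emph{(i)}] Let $F$ be $p$-admissible and $G$ be $q$-admissible,
with $|F\cap G|\ge2$. Then $p=q$, and $F\cap G$ without its largest
element is an initial segment of $F$.
\item[\emph{(ii)}] Let each of $B_1,\dots,B_n$ be a large family of
pairwise disjoint ordered pairs of distinct elements of $\kappa$. Then
there are $(\alpha_l,\beta_l)\in B_l$ such that
$\max\{\alpha_l,\beta_l\}<\min\{\alpha_{l+1},\beta_{l+1}\}$ for $l<n$,
$\{\alpha_1,\dots,\alpha_n\}$ is $p$-admissible, and
$\{\beta_1,\dots,\beta_n\}$ is $q$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the definition to the two largest elements of $F\cap G$.

We prove (ii) by induction, the case $n=1$ being trivial. Assume it for
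$n$, and let $B_1,\dots,B_{n+1}$ be given. These families remain large if
we discard the pairs that meet a given small set. By transfinite
recursion we therefore find $\kappa$ pairwise disjoint sets, each made up
of a solution $(\alpha_l,\beta_l)_{l\le n}$ for $B_1,\dots,B_n$ and one
pair from $B_{n+1}$. For each of them choose $\gamma<\lambda$ with
$$\varphi_\gamma(\alpha_l)=(p,\{\alpha_1,\dots,\alpha_{l-1}\}),\qquad
\varphi_\gamma(\beta_l)=(q,\{\beta_1,\dots,\beta_{l-1}\})
\qquad(l\le n).$$
A large subfamily shares the same $\gamma$. Take $s$ and $t$ in it as in
Shelah's theorem. The solution in $s$, followed by the pair from
$B_{n+1}$ in $t$, is a solution for $n+1$.
\end{proof}

In particular, given large subsets of $\kappa$, we can pick
$\alpha_1<\dots<\alpha_n$ from them, in any prescribed order, so as to
form a $p$-admissible set.

Let $\Y_0$ be the Banach space of functions $x:\kappa\to E$ for which
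$$\|x\|_0:=\sup\Big\{|F|^{-1/2}\,p\Big(\sum_{\alpha\in F}x_\alpha\Big)
\ \Big|\ p\in\PP,\ F\text{ is $p$-admissible}\Big\}<\infty .$$
Then $\|x\|_\infty\le\|x\|_0\le\|x\|_2$. Define
$\Y:=[\Y_0,\ell_2(\kappa,E)]_{1/2}$, so that
$\|x\|_0\le\|x\|\le\|x\|_0^{1/2}\|x\|_2^{1/2}$. The finitely supported
functions are dense in $\Y$, so every vector has countable support. The
algebra $\A$ acts coordinatewise and contractively on $\Y$.

If $F=\{\alpha_1<\dots<\alpha_n\}$ is $p$-admissible, then
Lemma~\ref{adm}~(i) gives
\begin{equation}\label{test}
\Big\|\sum_{l=1}^n(-1)^l\iota_{\alpha_l}e\Big\|\le2n^{1/4}\|e\|,
\qquad\text{and}\qquad
\|e1_F\|\le n^{1/4}\|e\|\quad\text{if }p(e)=0,
\end{equation}
because the $\|\cdot\|_0$-norms of these vectors are at most $2\|e\|$ and
$\|e\|$, respectively.

\begin{thm}\label{big}
Let $\Z$ be the $\ell_2$-sum of countably many copies of each closed
subspace of $\Y$ of density at most $\lambda$. Then $(\Y,\Z)$ realizes
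$\A$. If $\A$ is Hilbertian, both spaces have equivalent uniformly convex
norms.
\end{thm}
\begin{proof}
We begin with two observations.

(a) An operator $S$ defined on $\Y$ has range of density at most
$\lambda$ if and only if $S\iota_\alpha=0$ for all $\alpha$ outside a
small set. Sufficiency is clear. Conversely, such a range is separated by
$\lambda$ functionals $f$. Each $fS$ is bounded on $\ell_2(\kappa,E)$, so
$fS\iota_\alpha\ne0$ for only countably many $\alpha$.

(b) Suppose that countable sets are indexed by a large set, and that each
point lies in at most $\lambda$ of them. Then a maximal pairwise disjoint
subfamily is large.

Let $T\in\B(\Y)$. Suppose that, for a large set of $\alpha$, there is
$\beta(\alpha)\ne\alpha$ with $T_{\beta(\alpha)\alpha}\ne0$. Since
$\B(E)$ is small, we may assume that these entries all equal one operator
$V$. Take $e$ with $Ve\ne0$. By (a), applied to the operators
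$\pi_\beta T$, and by (b), we may also assume that the sets
$\{\alpha\}\cup\supp T\iota_\alpha e$ are pairwise disjoint. For each
$n$, Lemma~\ref{adm}~(ii) provides a $0$-admissible set $F$ of $n$ such
$\alpha$ for which $\beta(F)$ is $\|\cdot\|$-admissible. As $T(e1_F)$
equals $Ve$ on $\beta(F)$, we get
$n^{1/2}\|Ve\|\le n^{1/4}\|T\|\,\|e\|$, which fails for large $n$. Hence,
outside a small set, $T\iota_\alpha=\iota_\alpha U_\alpha$ with
$U_\alpha\in\B(E)$.

Suppose that $U_\alpha$ takes each of the values $U$ and $V$ on a large
set. Choose a $\|\cdot\|$-admissible set of size $2n$ that alternates
between these two sets. By \eqref{test},
$$(2n)^{-1/2}\,n\,\|Ue-Ve\|\le2(2n)^{1/4}\|T\|\,\|e\|\qquad(e\in E),$$
so $U=V$. Since $\B(E)$ is small, it follows that $U_\alpha$ has a
constant value $U$ outside a small set. If $p\in\PP$ and $p(e)=0$, then a
$p$-admissible set of size $n$ on which $U_\alpha=U$ gives
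$n^{1/2}p(Ue)\le n^{1/4}\|T\|\,\|e\|$. Thus $p(Ue)=0$, and $U\in\A$ by
Lemma~\ref{lat}.

By (a), $\B(\Y)$ is therefore the direct sum of the subalgebra $\A$ and
the ideal $\J$ of operators whose range has density at most $\lambda$.
So $\psi(T):=U$ is a contractive surjective homomorphism with kernel
$\J$.

Clearly $\Z\cong\ell_2(\Z)$ and $\J\subseteq\G_\Z(\Y)$. For the reverse
inclusion, suppose that an operator $S:\Y\to\Z$ has $S\iota_\alpha\ne0$
on a large set. There are then $e\in E$ and $\eps>0$ with
$\|S\iota_\alpha e\|\ge\eps$ on a large set. By (a) and (b), we may assume
that these vectors are supported on disjoint sets of summands of $\Z$. A
$0$-admissible set of $n$ such $\alpha$ gives
$\eps n^{1/2}\le n^{1/4}\|S\|\,\|e\|$, which again fails for large $n$.
Hence $\J=\G_\Z(\Y)$.

If $\A$ is Hilbertian, then $\ell_2(\kappa,E)$ has an equivalent Hilbert
norm, and the last assertion follows from the facts recalled in \S1.
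\end{proof}

\section{Coding and Separable, Uniformly Convex Spaces}\label{sep}

In this section the unital algebra $\A$ is separable and Hilbertian. We
give $E$ an equivalent Hilbert norm and $\A$ the resulting norm of
$\B(E)$, and we put $H:=\ell_2(\nat,E)$.

The norm of $\Y$ has two parts. One is a symmetric norm of the kind used
by Davis (cf.\ \cite[\S3.b]{lt}), and it will distinguish $\Y$ from $\Z$.
The other uses the coding of Maurey and Rosenthal \cite{mr}, made
invariant under an algebra as in \cite{gm}, and it takes the place of the
colouring.

Let $m_0:=1$. For $i=1,2,\dots$ in turn, put $\alpha_i:=2^{-i}/m_{i-1}$,
choose $n_i\in\nat$ with $\alpha_in_i^{1/8}\ge i$, put
$\beta_i:=in_i^{1/2}$, and choose a perfect square $m_i\ge16^im_{i-1}$
with $(\beta_1+\dots+\beta_i)m_i^{-1/4}\le2^{-i}$. For $x\in\ell_4(E)$,
define
$$q_i(x):=\inf_{x=u+v}
\big(\alpha_i^2\|u\|_{8/7}^2+\beta_i^2\|v\|_4^2\big)^{1/2},\qquad
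q(x):=\Big(\sum_iq_i(x)^2\Big)^{1/2}.$$
Each $q_i$ is an equivalent norm on $\ell_4(E)$, and it is an increasing
function of the numbers $\|x_n\|$. All the $q_i$ are quotient norms of
$\ell_{8/7}(E)\oplus_2\ell_4(E)$, so they have a common modulus of
convexity. Moreover,
\begin{equation}\label{peak}
q_i(x)\ge\tfrac14\,i\,n_i^{3/4}\quad
\text{if $x$ has $n_i$ coordinates of norm at least $1$,}
\end{equation}
since $u$ or $v$ must then have at least $n_i/2$ coordinates of norm at
least $1/2$.

An \emph{$i$-block} is a vector with at most $2m_i$ non-zero coordinates,
each of norm at most $m_i^{-1/2}$. An $i$-block $f$ satisfies
$\|f\|_2\le\sqrt2$ and
\begin{equation}\label{block}
q(f)\le\sum_{l\le i}\beta_l\|f\|_4+\sum_{l>i}\alpha_l\|f\|_1
\le4\cdot2^{-i}.
\end{equation}
If $g$ is an $l$-block with $l>i$, then
\begin{equation}\label{cross}
|\langle f,g\rangle|\le2(m_i/m_l)^{1/2}\le2\cdot4^{-l}.
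\end{equation}

Fix a countable, dense, rational subspace $Q$ of $E$, and call a vector
\emph{rational} if it is finitely supported with coordinates in $Q$. Let
$\sigma$ be an injection from the finite (possibly empty) sequences of
rational vectors into $\nat$ such that $\sigma(f_1,\dots,f_k)$ exceeds
every point of the supports of $f_1,\dots,f_k$. A sequence
$(f_1,\dots,f_d)$ of disjointly supported rational vectors is
\emph{special} if $f_k$ is a $\sigma(f_1,\dots,f_{k-1})$-block for each
$k$. Let $\Y_0$ be the Banach space of those $x\in H$ for which
$$\|x\|_0:=\max\big\{\|x\|_2,\
\sup|\langle aP_Nx,f_1+\dots+f_d\rangle|\big\}<\infty,$$
where the supremum is over the unit ball of $\A$, all $N$, and all
special sequences. Put $\Y_1:=[\Y_0,H]_{1/2}$ and
$$\Y:=\{x\in\Y_1\mid q(x)<\infty\},\qquad
\|x\|^2:=\|x\|_{\Y_1}^2+q(x)^2 .$$
The space $\Y$ is uniformly convex. Being reflexive and continuously
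contained in $H$, it is separable. The algebra $\A$ and the maps $P_N$
act contractively on all these spaces, and
$\|x\|_2\le\|x\|_{\Y_1}\le\|x\|_0$. Interpolation gives
\begin{equation}\label{lower}
|\langle x,f_1+\dots+f_d\rangle|\le(2d)^{1/4}\|x\|
\qquad\text{for special }(f_1,\dots,f_d).
\end{equation}
We also have
\begin{equation}\label{short}
\|y\|_0\le3\|y\|_2\qquad\text{if }|\supp y|\le\min\supp y .
\end{equation}
To see this, note that the first term of a special sequence to meet
$\supp y$ contributes at most $\sqrt2\|y\|_2$. The later terms are
$i$-blocks for distinct $i\ge|\supp y|$, and each contributes at most
$i^{1/2}4^{-i}\|y\|_2$. In particular, $\iota_n:E\to\Y$ has norm at most
$4$.

\begin{lemma}\label{code}
Let $s_1<s_2<\cdots$ be successive subsets of $\nat$ with at most two
elements each. Let $x^j$ and $g^j$ be supported on $s_j$, with
coordinates of norm at most $1$, and suppose that
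$\langle ax^j,g^j\rangle=0$ for all $a\in\A$ and $j\in\nat$. Then
$\langle Tx^j,g^j\rangle\to0$ for each $T\in\B(\Y)$.
\end{lemma}
\begin{proof}
Suppose not. Pass to a subsequence, multiply each $x^j$ by a unimodular
scalar, and perturb $g^j$ on $s_j$, keeping its coordinates in the unit
ball. We may then assume that $g^j$ is rational and that, for some
$\eps>0$,
$$\operatorname{Re}\langle Tx^j,g^j\rangle\ge2\eps,\qquad
|\langle ax^j,g^j\rangle|\le2^{-j}\|a\|\quad(a\in\A).$$
The sequence $(x^j)$ is weakly null in the reflexive space $\Y$, and
$(g^j)$ is weakly null in $H$. So a further subsequence satisfies
$\sum_{j\ne l}|\langle Tx^j,g^l\rangle|\le\eps$.

Fix $d$. For $k=1,\dots,d$ in turn, put $i_k:=\sigma(f_1,\dots,f_{k-1})$,
let $F_k$ consist of the first $m_{i_k}$ indices not yet used, and put
$$f_k:=m_{i_k}^{-1/2}\sum_{j\in F_k}g^j,\qquad
u_k:=m_{i_k}^{-1/2}\sum_{j\in F_k}x^j .$$
Then $(f_1,\dots,f_d)$ is special, and $u:=u_1+\dots+u_d$ satisfies
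$\|Tu\|\ge\eps d(2d)^{-1/4}$ by \eqref{lower}. Each $u_k$ is an
$i_k$-block and the $i_k$ are distinct, so $\|u\|_2\le\sqrt{2d}$, and
$q(u)\le4$ by \eqref{block}.

Now let $(h_1,\dots,h_{d'})$ be special, $\|a\|\le1$ and $N\in\nat$, and
consider the numbers $|\langle aP_Nu_k,h_l\rangle|$. By \eqref{cross},
those with $i_k\ne\sigma(h_1,\dots,h_{l-1})$ have sum at most
$4\sum_i(i-1)4^{-i}<1$. For the others, injectivity of $\sigma$ gives
$l=k$ and $h_r=f_r$ for all $r<k$. Hence, with at most two exceptions,
they have $h_k=f_k$ and $P_Nu_k\in\{0,u_k\}$. Each exception contributes
at most $2$, and the rest contribute at most $\sum_j2^{-j}=1$ in total.
Thus $\|u\|_0\le\sqrt{2d}+6$, and
$$\eps d(2d)^{-1/4}\le\|T\|\big(\sqrt{2d}+10\big).$$
This is false for large $d$.
\end{proof}

\begin{cor}\label{entries}
For each $T\in\B(\Y)$ there is $a\in\A$ such that $\|(T-a)_{mn}\|\to0$ as
$\min\{m,n\}\to\infty$.
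\end{cor}
\begin{proof}
Apply Lemma~\ref{code} to sequences of pairs $(x,g)$ of the following
three forms, where $m\ne n$ and $e,e'$ are unit vectors which may vary
along the sequence. The pairs $(\iota_ne,\iota_me')$ show that
$\|T_{mn}\|\to0$ off the diagonal. The pairs
$(\iota_me+\iota_ne,\iota_me'-\iota_ne')$ then show that $(T_{nn})$ is a
Cauchy sequence in $\B(E)$. The pairs $(\iota_ne,\iota_ne')$ with
$e\in M\in\LL$ and $e'\perp M$ show that its limit leaves $M$ invariant.
Now use Lemma~\ref{lat}.
\end{proof}

We build $\Z$ on a tree, as in Schechtman's construction of universal
bases \cite{sc}. A \emph{node} is a finite sequence $t=(N_1<\dots<N_k)$
in $\nat$ with $k\ge1$; we set $N_{-1}:=N_0:=0$. Let $H_t$ consist of the
vectors in $H$ supported on $(N_{k-1},N_k]$, and define an equivalent
norm on it by
$$\rho_t(y)^2:=q(y)^2+4^k\sum_{i\le N_{k-2}}q_i(y)^2 .$$
Let $\widehat H$ be the Hilbert direct sum of the spaces
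$(H_t,\|\cdot\|_2)$. A \emph{branch} is an infinite sequence
$b=(N_1<N_2<\cdots)$, and its nodes are its initial segments. Let
$J_b:H\to\widehat H$ place the restriction $y^k$ of $y$ to
$(N_{k-1},N_k]$ at the $k$th node of $b$, for each $k$. Let
$R_b:\widehat H\to H$ add up the components at the nodes of $b$. Then
$R_bJ_b=I$, while $R_{b'}J_b=P_N$ for some $N\ge0$ if $b'\ne b$.

Let $\Z_0$ be the space of those $z\in\widehat H$ for which the norm
$\max\{\|z\|_{\widehat H},\sup_b\|R_bz\|_0\}$ is finite, and put
$\Z_1:=[\Z_0,\widehat H]_{1/2}$. By interpolation, $J_b:\Y_1\to\Z_1$ and
$R_b:\Z_1\to\Y_1$ are contractive. Let $\Z'$ consist of those $z\in\Z_1$
for which
$$\|z\|^2:=\|z\|_{\Z_1}^2+\sum_t\rho_t(z_t)^2<\infty,$$
and put $\Z:=\ell_2(\Z')$. The norms $\rho_t$ have a common modulus of
convexity, so $\Z$ is uniformly convex, and it is separable for the same
reason as $\Y$.

Call a bounded set $C\subseteq\Y$ \emph{thin} if
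$\sup_{y\in C}\|y_n\|\to0$ as $n\to\infty$.

\begin{lemma}\label{factor}
For each thin set $C$ there is a branch $b$ such that $R_b$ is an
operator from $\Z'$ to $\Y$ and $J_b(C)$ is a bounded subset of $\Z'$.
\end{lemma}
\begin{proof}
Since $q_i(x)\le\beta_i\|x\|_\infty^{1/2}\|x\|_2^{1/2}$, we can choose
$N_1<N_2<\cdots$ so that, for all $k$,
$$N_k2^{-N_{k+1}}\le2^{-k},\qquad
\Big(\sum_{i\le N_k}q_i(y-P_{N_{k+1}}y)^2\Big)^{1/2}\le4^{-k-2}
\quad(y\in C).$$
For any $y\in H$, put
$$\eta_k:=\Big(\sum_{i\le N_{k-2}}q_i(y^k)^2\Big)^{1/2},\qquad
\Sigma:=\Big(\sum_kq(y^k)^2\Big)^{1/2},\qquad
\delta:=\|y\|_2+\sum_k\eta_k .$$
Write the vector $(q_i(y^k))_i\in\ell_2$ as $v_k+w_k$, where $v_k$ is its
restriction to $N_{k-2}<i\le N_{k+1}$. As
$q_i(y^k)\le2^{-i}N_k\|y\|_2$, we have
$\|w_k\|_2\le\eta_k+2^{-k}\|y\|_2$, and so $\sum_k\|w_k\|_2\le\delta$.
Each $i$ belongs to the supports of at most three $v_k$, and
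$\sup_kq_i(y^k)\le q_i(y)\le\sum_kq_i(y^k)$. Therefore
$$q(y)\le\sqrt3\,\Sigma+\delta\qquad\text{and}\qquad
\Sigma\le\sqrt3\,q(y)+\delta .$$
Note that $\sum_t\rho_t((J_by)_t)^2=\Sigma^2+\sum_k4^k\eta_k^2$. If
$y=R_bz$ with $z\in\Z'$, this sum is at most $\|z\|^2$, so the first
inequality gives $q(y)\le4\|z\|$. If $y\in C$, then $\eta_k\le4^{-k}$ for
all $k$, so the second inequality bounds the sum independently of $y$.
\end{proof}

\begin{lemma}\label{thin}
Every operator $R:\Z\to\Y$ maps bounded sets to thin sets.
\end{lemma}
\begin{proof}
Suppose not. After subtracting a weak limit and rescaling, we find a
weakly null sequence $(z^j)$ in the unit ball of $\Z$, distinct positions
$\nu_j$, unit vectors $e_j\in E$ and $\eps>0$ with
$|\langle\pi_{\nu_j}Rz^j,e_j\rangle|\ge2\eps$. Passing to a subsequence,
we may assume that
$\sum_{j\ne l}|\langle\pi_{\nu_j}Rz^l,e_j\rangle|\le\eps$. By
\eqref{peak}, $R$ then maps each signed sum of $n_i$ distinct terms to a
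vector of norm at least $\eps in_i^{3/4}/4$. For a contradiction, it
suffices to find, for each $N$, a signed sum of $N$ distinct terms of
norm at most $6N^{3/4}$.

Regard $\Z$ as a subspace of $\ell_2(\Z_1)\oplus_2\W$, where $\W$ is the
$\ell_2$-sum of countably many copies of each $(H_t,\rho_t)$, and let
$w^j$ be the component of $z^j$ in $\W$. Inequality \eqref{type} passes
from $\Z_1$ to $\ell_2(\Z_1)$. So it suffices to find $N$ of the $w^j$
all of whose signed sums have norm at most $5\sqrt N$.

Enumerate the summands of $\W$, and let $\Pi_r$ be the projection onto
the first $r$ of them. We may assume that the norm of each $E$-valued
coordinate of $w^j$ converges as $j\to\infty$. Then
$c_r:=\lim_j\|\Pi_rw^j\|^2$ exists and increases to a limit $c\le1$. Fix
$r_0$ with $c-c_{r_0}<N^{-2}$, and let $\tau>0$. Choose
$j_1<\dots<j_N$ and $r_0<r_1<\dots<r_N$ recursively so that
$$\|(\Pi_{r_{l-1}}-\Pi_{r_0})w^{j_l}\|<1/N,\qquad
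\|(I-\Pi_{r_l})w^{j_l}\|<1/N .$$
Since $(w^j)$ is weakly null, we can also arrange that, in each of the
finitely many coordinates retained by $\Pi_{r_0}$, the chosen vectors
have norms within $\tau$ of the limit and mutual inner products of
modulus less than $\tau$. As $\tau\to0$, the norm of such a coordinate of
$\sum_l\pm w^{j_l}$ approaches $\sqrt N$ times the limit. The norm of
$\W$ is a homogeneous function of the norms of the coordinates, so
$\|\Pi_{r_0}\sum_l\pm w^{j_l}\|\le2\sqrt N$ if $\tau$ is small. The
pieces $(\Pi_{r_l}-\Pi_{r_{l-1}})w^{j_l}$ occupy disjoint summands and
contribute at most $\sqrt N$. What remains contributes at most $2$.
\end{proof}

\begin{thm}\label{small}
The pair $(\Y,\Z)$ of separable, uniformly convex spaces realizes $\A$.
\end{thm}
\begin{proof}
By Lemmas~\ref{factor} and~\ref{thin}, $\G_\Z(\Y)$ consists exactly of
the operators that map the unit ball to a thin set. The same lemmas show
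that every $S\in\B(\Y)$ maps thin sets to thin sets, because
$S(C)=SR_b(J_b(C))$.

Let $T\in\B(\Y)$, take $a$ as in Corollary~\ref{entries}, and put
$S:=T-a$. The image of the unit ball of $E$ under $\iota_n$ is thin, so
$\|S_{mn}\|\to0$ as $m\to\infty$ for each fixed $n$. Together with
Corollary~\ref{entries}, this gives $\eps_m:=\sup_n\|S_{mn}\|\to0$.
Choose natural numbers $k_m\to\infty$ with $k_m\eps_m\to0$.

Let $(x^m)$ be any sequence in the unit ball of $\Y$. Form $y^m$ from
$x^m$ by setting to zero its first $k_m$ coordinates and the $k_m$
largest of the others. Then $\|y^m\|_{\Y_1}\le5$ by \eqref{short},
$q(y^m)\le1$, and $\|y^m\|_\infty\le k_m^{-1/2}$. Hence the set of all
$y^m$ is thin, and so is its image under $S$. It follows that
$$\|\pi_mSx^m\|\le\|\pi_mSy^m\|+2k_m\eps_m\longrightarrow0 .$$
Thus $\|\pi_mS\|\to0$, that is, $S\in\G_\Z(\Y)$. No non-zero element of
$\A$ has this property, so $\B(\Y)=\A\oplus\G_\Z(\Y)$, and
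$\psi(T):=\lim_nT_{nn}$ is the required continuous homomorphism.
\end{proof}

\section{James Sums and Weakly Compact Operators}\label{james}

If we give up reflexivity, then separable spaces realize every separable
unital Banach algebra $\A$. We combine Bellenot's $J$-sum \cite{be} with
Read's idea \cite{re} of using many incomparable James-like norms. For
the James space itself, a factorization of the weakly compact operators
through a fixed reflexive space was given in \cite[Theorem 4.3]{la3}.

Let $E$ and $\PP$ be as in \S2. Let $(p_k)$ list each member of $\PP$
infinitely often, with $p_1=\|\cdot\|$. Put $c_1:=m_1:=1$ and,
recursively, put $c_{k+1}:=2^{-k}/m_k$ and choose an integer
$m_{k+1}\ge m_k$ with $c_{k+1}m_{k+1}\ge(k+1)\sum_{l\le k}c_lm_l$. Then
\begin{equation}\label{par}
c_km_k\ge k,\qquad\sum_{l<k}c_lm_l\le\frac{c_km_k}{k},\qquad
m_k\sum_{l>k}c_l\le1,\qquad\sum_lc_l\le2 .
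\end{equation}
For a sequence $x=(x_n)_{n\ge0}$ in $E$ with $x_0=0$, define
$$v_k(x):=\sup_{n_0\le\dots\le n_{m_k}}\sum_{i=1}^{m_k}
p_k(x_{n_i}-x_{n_{i-1}})^2,\qquad\|x\|^2:=\sum_kc_kv_k(x).$$
Then $\|x\|_\infty\le\|x\|$, and $\|e1_F\|\le2\|e\|$ for each finite or
infinite interval $F\subseteq\nat$. Call $y$ a \emph{reindexing} of $x$
if $y=x\circ\tau$, where $\tau$ is non-decreasing and $\tau(0)=0$.
Reindexing does not increase any $v_k$. In particular, this applies to
$x-P_Nx$, so $\|P_Nx\|\le2\|x\|$.

For a sequence $\mathbf E=(E_n)_{n\ge0}$ of finite-dimensional subspaces
of $E$ with $E_0=\{0\}$, let $\tilde J(\mathbf E)$ be the Banach space of
sequences of finite norm with $x_n\in E_n$. Let $J(\mathbf E)$ be its
subspace of null sequences.

\begin{lemma}\label{bidual}
Each sequence $x$ of finite norm converges in $E$. If its limit is zero,
then $\|x-P_Nx\|\to0$. The bidual of $J(\mathbf E)$ is naturally
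isomorphic to $\tilde J(\mathbf E)$.
\end{lemma}
\begin{proof}
If $x$ is not a Cauchy sequence, then the consecutive terms of some
subsequence are $\eps$ apart, for some $\eps>0$. So
$\|x\|^2\ge c_km_k\eps^2$ whenever $p_k=\|\cdot\|$, and $\|x\|=\infty$.
If $x$ is null, then $v_k(x-P_Nx)\to0$ for each $k$, and dominated
convergence applies. Thus $\mathbf E$ gives a finite-dimensional
decomposition of $J(\mathbf E)$. For disjointly supported vectors we have
$\|\sum y^l\|^2\le2\sum\|y^l\|^2$, since each difference of two
coordinates involves at most two of them. The decomposition is therefore
shrinking, and the bidual consists of those $x$ with
$\sup_N\|P_Nx\|<\infty$ (cf.\ \cite[Proposition 1.b.2 and \S1.g]{lt}).
These are the elements of $\tilde J(\mathbf E)$.
\end{proof}

\begin{thm}\label{weak}
Every separable unital Banach algebra $\A$ is realized by a pair
$(\Y,\Z)$ of separable spaces for which $\G_\Z(\Y)$ is the ideal of
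weakly compact operators on $\Y$.
\end{thm}
\begin{proof}
Let $(b_n)$ be dense in $\A$. Put $\A_0:=\{0\}$, and for $n\ge1$ let
$\A_n$ be the span of the products of $n$ factors from
$\{I,b_1,\dots,b_n\}$. Then $\A_m\A_n\subseteq\A_{m+n}$. Put
$E_n:=\A_n\oplus\A_n$ and $\Y:=J(\mathbf E)$. Each $e\in E$ is an
absolutely convergent sum $\sum_{n\ge1}e_n$ with $e_n\in E_n$, and so it
is the limit of the sequence $\sum_ne_n1_{[n,\infty)}\in\Y^{**}$. Hence
the limit map identifies $\Y^{**}/\Y$ with $E$. For $T\in\B(\Y)$, let
$\psi(T)\in\B(E)$ be the operator induced by $T^{**}$. Then $\psi$ is a
continuous homomorphism whose kernel is the ideal of weakly compact
operators.

\emph{The range of $\psi$ contains $\A$.} For $a\in\A_m$, the formula
$(T_ax)_n:=ax_{\max\{n-m,0\}}$ defines an operator with $\|T_a\|\le\|a\|$
and $\psi(T_a)=a$. Every element of $\A$ is an absolutely convergent sum
of such $a$.

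\emph{The range of $\psi$ is contained in $\A$.} Let $U=\psi(T)$, and
suppose that $p\in\PP$ and $p(e)=0$, but $\eta:=p(Ue)>0$. Take
$x\in\Y^{**}$ with limit $e$, take $k$ with $p_k=p$, and put $m:=m_k$.
Each $TP_Nx$ is a null sequence, and $TP_Nx\to T^{**}x$ coordinatewise as
$N\to\infty$. We can therefore choose $N_1<n_1<\dots<N_{2m}<n_{2m}$, with
$N_1$ arbitrarily large, so that $(TP_{N_j}x)_{n_i}$ is within
$\eta/(8m)$ of $0$ for $j\le i$ and within $\eta/(8m)$ of $Ue$ for $j>i$.
Put $z:=\sum_{j=1}^{2m}(-1)^jP_{N_j}x$. The vectors $(Tz)_{n_i}$ are
alternately within $\eta/4$ of $Ue$ and of $0$, so
$\|Tz\|^2\ge c_km_k\eta^2/4$.

On the other hand, let $F:=\bigcup_{i\le m}(N_{2i-1},N_{2i}]$. By
Lemma~\ref{bidual}, applied to $x-e1_{\nat}$, we have $\|z-e1_F\|\le1$ if
$N_1$ is large. The function $1_F$ has $2m$ jumps and $p_k(e)=0$, so
\eqref{par} gives $\|e1_F\|^2\le(c_km_k/k+2)\|e\|^2$. For large $k$ these
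estimates contradict the boundedness of $T$. Hence $U\in\A$ by
Lemma~\ref{lat}.

\emph{Factorization.} Form $\mathbf E'$ by concatenating the strings
$(E_0,\dots,E_N)$ for $N=1,2,\dots$, and write $(N,n)$ for the position
of $E_n$ in the $N$th string. Infinitely many terms of $\mathbf E'$ are
zero, so $\Z':=J(\mathbf E')$ is reflexive by Lemma~\ref{bidual}. Put
$\Z:=\ell_2(\Z')$. Then all operators in $\G_\Z(\Y)$ are weakly compact.

Conversely, suppose that the closure $C$ of the image of the unit ball
under $T$ is weakly compact. For all $N$ and $\eps>0$, the weakly open
sets $\{y\mid\|y_n\|<\eps\}$ with $n>N$ cover $C$. So there are
$0=N_0<N_1<\cdots$ such that, for each $y\in C$ and each $i$, some
$n_i\in F_i:=(N_{i-1},N_i]$ has $\|y_{n_i}\|<2^{-i}$. Let $Sy$ have the
entry $y_n$ in position $(N_i,n)$, for all $i$ and $n\in F_i$, and zeros
elsewhere.

Given $y\in C$, form $y'$ by setting the coordinates $y_{n_i}$ to zero.
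Then $y-y'$ and $S(y-y')$ have norm at most $2$. Split $Sy'$ into the
parts coming from odd and from even $i$. Each part is a reindexing of
$y'$, because $y'$ has a zero in every omitted interval. Hence
$\|Sy\|\le2\|y\|+6$, and $ST$ is an operator into $\Z'$. Reading off the
positions $(N_i,n)$ with $n\in F_i$ is also a reindexing. It defines a
contraction $R:\Z'\to\Y$ with $T=RST$.
\end{proof}

\section{$K$-Theory for Hilbertian Banach Algebras}

We now find Hilbertian algebras with given $K$-groups, by adapting the
usual mapping-cone construction. It is enough to check that
multiplication is bounded, since we may then renorm. To control the class
of the identity, we first need a Hilbertian substitute for the Cuntz
algebra $\OO_2$.

\begin{lemma}\label{zero}
There is a separable, unital, Hilbertian Banach algebra $\OO$ with
$K_0(\OO)=K_1(\OO)=\{0\}$ that admits a continuous unital homomorphism
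into $\B(\ell_2)$.
\end{lemma}
\begin{proof}
Let $\F$ be the Hilbert space of formal sums $a=\sum a_ww$ over the words
$w$ in non-commuting letters $x_1,x_2,\dots$, including the empty word,
with $\|a\|^2:=\sum(\operatorname{length}(w)+1)^2|a_w|^2$. Let $a^{(k)}$
be the part of $a$ of degree $k$, and let $|\cdot|$ be the unweighted
$\ell_2$-norm. Then
$$|a^{(k)}b^{(l)}|=|a^{(k)}|\,|b^{(l)}|,\qquad
\sum_k|a^{(k)}|\le2\|a\| .$$
Since $k+l+1\le(k+1)+(l+1)$, Young's inequality gives
$\|ab\|\le4\|a\|\,\|b\|$. If $b_i\in\B(\ell_2)$ and $\|b_i\|\le2^{-i}$,
then the substitution $x_i\mapsto b_i$ sends $a^{(k)}$ to an operator of
norm at most $|a^{(k)}|$. So it is a continuous homomorphism on $\F$.

We choose the $b_i$ recursively, finitely many at a time. At stage $k$,
let $\F_k$ be the closed unital subalgebra generated by the letters used
so far, let $\J_k$ be the kernel of the substitution on $\F_k$, and put
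$\OO_k:=\F_k/\J_k$. These algebras form an increasing chain of
subalgebras of $\B(\ell_2)$, each with its own complete norm.

If $P$ is an idempotent matrix over $\OO_k$, there are rectangular
matrices $R,S$ over $\B(\ell_2)$ with $RS=P\oplus I$ and $SR=I$. If $U$
is an invertible matrix over $\OO_k$, polar decomposition gives square
matrices $R,S$ over $\B(\ell_2)$ with $U=e^Re^S$. In either case, let us
include small non-zero multiples of the entries of $R$ and $S$ among the
$b_i$ at a later stage $l$. The same equations then hold over $\OO_l$,
since its inclusion in $\B(\ell_2)$ is continuous. So the class of $P$ or
$U$ vanishes there. The $K$-groups of each $\OO_k$ are countable, by
separability, so we can arrange that every class is killed at some stage.

Put $\OO:=\F/\overline{\bigcup_k\J_k}$. This algebra is Hilbertian and
maps unitally into $\B(\ell_2)$. It is the inductive limit of the $\OO_k$
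under contractive connecting maps, and so its $K$-groups vanish.
\end{proof}

\begin{prop}\label{alg}
Let $G_0$ and $G_1$ be abelian groups, and let $g\in G_0$. There is a
unital, Hilbertian Banach algebra $\A$ with
$(K_0(\A),[I]_0,K_1(\A))\cong(G_0,g,G_1)$. It can be taken separable if
both groups are countable.
\end{prop}
\begin{proof}
For a Hilbertian algebra $\C$, let $\operatorname{Cone}\C$ consist of the
indefinite integrals $f(t)=\int_0^tf'$ of functions
$f'\in L_2([0,1],\C)$, normed by $\|f'\|_{L_2}$. This is a Hilbertian
algebra under pointwise operations. The homomorphisms
$f\mapsto f(s\,\cdot)$, $0\le s\le1$, contract it to zero. Put
$S\C:=\{f\in\operatorname{Cone}\C\mid f(1)=0\}$. By exactness, the
boundary maps $K_\mu(\C)\to K_{1-\mu}(S\C)$ are isomorphisms.

Write an abelian group $G$ as the quotient of the free abelian group on a
set $\Gamma$ by a subgroup with basis $r_i=\sum_{j\in\Gamma}n_{ij}j$
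$(i\in\Delta)$. We may assume that all $n_{ij}\ge0$: for each generator
$j$, add a generator $\bar\jmath$ and the relation $j+\bar\jmath$, and
replace $-j$ by $\bar\jmath$ in the old relations.

Let $\C$ be the $\ell_2$-sum, indexed by $\Gamma$, of copies of the
algebra of Hilbert--Schmidt operators on
$\ell_2\otimes\ell_2(\Delta\times\nat)$. Let $e_{ij}$ be the orthogonal
projection onto $\ell_2(\{i\}\times\{1,\dots,n_{ij}\})$. Let $\D$ be the
closed subalgebra of $\C$ spanned by the elements
$(h\otimes e_{ij})_{j\in\Gamma}$, where $i\in\Delta$ and $h$ is a
Hilbert--Schmidt operator on $\ell_2$. Both algebras are closures of
directed unions of finite sums of matrix algebras. By continuity, their
$K_1$-groups vanish, $K_0(\C)$ is free on $\Gamma$, $K_0(\D)$ is free on
$\Delta$, and the inclusion induces the map $i\mapsto r_i$.

The algebra $\NN_G:=\{f\in\operatorname{Cone}\C\mid f(1)\in\D\}$ has the
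ideal $S\C$, with quotient $\D$. By naturality, the boundary map
$K_0(\D)\to K_1(S\C)\cong K_0(\C)$ is $i\mapsto r_i$. Hence
$K_0(\NN_G)=\{0\}$ and $K_1(\NN_G)\cong G$. So the Hilbertian algebra
$\NN:=S\NN_{G_0}\oplus\NN_{G_1}$ has $K_\mu(\NN)\cong G_\mu$.

For $b\in\B(\ell_2)$, left and right multiplication by $b\otimes I$
preserve $\C$ and $\D$. Thus the algebra $\OO$ of Lemma~\ref{zero} acts
pointwise on both sides of $\NN$. The product
$$(b,f)(\tilde b,\tilde f):=
(b\tilde b,\ b\tilde f+f\tilde b+f\tilde f)$$
makes $\A':=\OO\oplus\NN$ a unital, Hilbertian algebra, with ideal $\NN$
and quotient $\OO$. Hence $K_\mu(\A')\cong G_\mu$. Moreover $[I]_0=0$,
because this class comes from $\OO$.

Write $g=[P]_0-[Q]_0$ with idempotents $P,Q\in M_n(\A')$. Then
$g=[P']_0$, where $P':=I\oplus P\oplus(I^{(n)}-Q)$. Let $\A$ be the
corner $P'M_{2n+1}(\A')P'$, which is again Hilbertian. The idempotent
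$P'$ generates $M_{2n+1}(\A')$ as an ideal. By Morita invariance, the
inclusion of $\A$ induces an isomorphism on $K_0$, and it takes the class
of the identity to $g$. The same argument for continuous functions on the
circle gives an isomorphism on $K_1$.

If the groups are countable, then all index sets can be taken countable,
and $\A$ is separable.
\end{proof}

\section{The Main Result}

Proposition~\ref{kill} and Theorems~\ref{big}, \ref{small}
and~\ref{weak} combine to give the following.

\begin{thm}\label{quot}
For every unital Banach algebra $\A$, there are a Banach space $\X$ and a
continuous surjective homomorphism $\Psi:\B(\X)\to\A$ for which
$K_0(\Psi)$ and $K_1(\Psi)$ are isomorphisms. Moreover, $\X$ can be taken
\begin{enumerate}
\item[\emph{(i)}] separable if $\A$ is separable;
\item[\emph{(ii)}] uniformly convex if $\A$ is Hilbertian;
\item[\emph{(iii)}] separable and uniformly convex if $\A$ is separable
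and Hilbertian.\qed
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
Let $G_0$ and $G_1$ be abelian groups, and let $g\in G_0$. There is a
uniformly convex Banach space $\X$ for which
$$K_0(\B(\X))\cong G_0\qquad\&\qquad K_1(\B(\X))\cong G_1,$$
where the first isomorphism takes $[I]_0$ to $g$. If $G_0$ and $G_1$ are
countable, then $\X$ can in addition be taken separable.
\end{thm}
\begin{proof}
Take $\A$ as in Proposition~\ref{alg}. Apply Theorem~\ref{quot}~(iii) if
the groups are countable, and Theorem~\ref{quot}~(ii) otherwise. Since
$\Psi$ is surjective, it is unital, and so $K_0(\Psi)$ preserves the
class of the identity.
\end{proof}

\begin{remark}
In the last sentence of Theorem~\ref{main}, `countable' cannot be
replaced by `of cardinality at most $\mathfrak c=2^{\aleph_0}$'. Up to
isomorphism there are only $\mathfrak c$ separable Banach spaces, whereas
there are $2^{\mathfrak c}$ abelian groups of cardinality $\mathfrak c$
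(cf.\ \cite{fu}).
\end{remark}

\end{document}
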